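# Weak-field mass and radius of a tight-binding exciton with Coulomb attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the weak-field limit of the one-dimensional tight-binding exciton with a contact interaction, a Coulomb tail and Heller–Marcus hopping, at any interaction strength. For every Wannier–Stark level in the interior of the electron–hole band we obtain the energy, effective mass and radius, with proved error bounds. The inverse mass oscillates with a period independent of the Coulomb coupling, as El-khoury and Gallinar observed numerically. We give the waveform and amplitude in closed form, and find a curve of couplings on which the oscillation vanishes. The levels themselves acquire a logarithmic Coulomb drift. We also obtain an interaction-independent relation between mass and radius, and the limiting fraction of levels with negative mass. A sum rule shows that, without Heller–Marcus hopping, negative masses occur at every nonzero field. For a contact interaction the mass formula is extended to general single-valley bands.

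## I. Introduction

Mattis and Gallinar showed that the translational mass of a lattice exciton depends on its internal state [1,2]. El-khoury and Gallinar [3] applied their formula to a Merrifield-type chain [4] in a uniform electric field. They found negative masses, and masses and radii that oscillate with the inverse field. They derived the period for a contact interaction, at energies of the order of the level spacing. With the Coulomb tail their evidence was numerical, and it indicated an unchanged period. They left open the effect of a more realistic band dispersion.

The other analytical work that we know on this model in a field also uses a contact interaction, for which the solutions are Bessel functions. It includes the absorption spectrum of Chalbaud and Gallinar [5] and Pedersen's recent treatment of Stark shifts and electroabsorption [6]. At zero field the Coulomb chain is solvable by hypergeometric functions and Pollaczek polynomials [4,7]. Stark localization of interacting particles at a fixed field is studied in [8]. In the continuum, weak-field resonances have been related to the zero-field reflection coefficient [9]. None of these works gives the weak-field mass of the Coulomb exciton.

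The Coulomb tail is not a small correction in this limit. The relative motion covers a distance inversely proportional to the field, and the Coulomb phase accumulated over that distance diverges. Here we keep the tail at full strength and treat all levels away from the band edges.

Section II defines the model and its zero-field scattering data. Section III states the results, and Section IV discusses them. The proofs are in the Appendix.

## II. Exciton model

We use the model of [3], with $\hbar$ and the lattice constant equal to one. The electron and hole hopping amplitudes are $t_e,t_h>0$, and $W=2(t_e+t_h)$. The field changes the energy by $\alpha>0$ per site. The contact and Coulomb attractions are $V_o$ and $V$. Heller–Marcus hopping adds to the contact energy an even function $H_F+k^2/2M_F+o(k^2)$ of the center-of-mass wave vector $k$. Set
$$f=\alpha/W,\qquad g=V/W,\qquad v=(V_o-H_F)/W .$$
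At $k=0$ the energies are $E_j=W(1+z_j)$, where $z_j$ are the eigenvalues of
$$(h\psi)_n=-\tfrac12(\psi_{n+1}+\psi_{n-1})+(fn+U_n)\psi_n \tag{1}$$
on $\ell^2(\mathbb Z)$. The potential of [3] is
$$U_0=-v,\qquad U_n=-g/|n|\quad(n\neq0). \tag{2}$$
Unless (2) is specified, we allow any real even potential with $U_n=-g/|n|+O(|n|^{-3})$. This includes arbitrary finite-range changes of (2).

The spectrum is discrete because $h$ has compact resolvent. It is simple because two square-summable solutions have zero Wronskian. For $U=0$ it is the ladder $z_j=fj$. We label the levels by continuity along $\lambda U$, $0\le\lambda\le1$, so that $z_j$ increases with $j$.

At wave vector $k$, a gauge transformation turns the hopping amplitude $t_e+t_h$ into $|t_e+t_he^{ik}|$. Differentiating twice gives the Mattis–Gallinar formula [1,2]. For the real normalized eigenfunction $\psi_j$ it reads
$$\frac1{M_j}=\frac{\mu_j}{m_e+m_h}+\frac{\psi_j(0)^2}{M_F},\qquad \mu_j=\sum_n\psi_j(n)\psi_j(n+1), \tag{3}$$
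with $m_{e,h}=1/2t_{e,h}$. The radius is defined by $R_j^2=\sum_nn^2\psi_j(n)^2$.

For an energy inside the band, write
$$z=-\cos\theta\quad(0<\theta<\pi),\qquad \eta=g/\sin\theta,\qquad \chi_n=\theta n+\eta\ln n .$$
At $f=0$ the even and odd solutions behave as $\cos(\chi_n+\delta_e)$ and $\sin(\chi_n+\delta_o)$ for $n\to+\infty$. The phase shifts are fixed by continuity along $\lambda U$, starting from zero. Put
$$\delta=\delta_e-\delta_o,\qquad \rho=\sin\delta .$$
The two solutions are independent, so $|\delta|<\pi/2$. The zero-field reflection probability is $\rho^2$.

## III. Results

### A. Levels, masses and radii

Define
$$X(z)=\frac{\pi z}{f}+2\eta\ln\frac{2\sin^2\theta}{f}+\delta_e+\delta_o,$$
$$\Omega(z)=\frac2f\Big(\sqrt{1-z^2}+z\arcsin z\Big),\qquad \omega(z)=\frac2\pi\arcsin z,$$
$$D_j=\frac{(-1)^j\rho\cos\Omega}{\sqrt{1-\rho^2\sin^2\Omega}},\qquad \ell=f\ln(1/f).$$

**Theorem 1.** *Fix $U$ and $\kappa<1$. As $f\to0$, uniformly for $|fj|\le\kappa$, and with all functions evaluated at $z_j$,*
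$$X+(-1)^j\arcsin(\rho\sin\Omega)=\pi j+O(\ell), \tag{4}$$
$$\frac{m_e+m_h}{M_j}=\frac2\pi\sqrt{1-z_j^2}\;\frac{D_j}{1+\omega D_j}+O(\ell), \tag{5}$$
$$f^2R_j^2=\frac12+z_j^2+\frac32\,z_j\,\frac{m_e+m_h}{M_j}+O(\ell). \tag{6}$$
*The Heller–Marcus term in (3) is $O(f)$.*

The point $n=0$ divides the Bloch orbit of the relative coordinate into two arcs. The mean of $\cos p$, where $p$ is the relative momentum, is positive on the right arc and negative on the left. Scattering at $n=0$ couples the arcs, as in a Stückelberg interferometer [10], and $D_j$ is the resulting imbalance of their intensities. The mass is negative when the left arc has the larger intensity.

Equation (6) contains no interaction parameter. At a given energy, the oscillations of $R_j^2$ and of $1/M_j$ are therefore proportional to leading order. Setting $1/M_j=0$ recovers the noninteracting radius of [3].

### B. Oscillations in the inverse field

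For the potential (2) the scattering data are explicit:
$$\delta_o=\arg\Gamma(1-i\eta)+\eta\ln(2\sin\theta), \tag{7}$$
$$\tan\delta=\frac{\sinh\pi\eta}{\pi g}\,e^{\eta(2\theta-\pi)}\,\big(v-\cos\theta+\operatorname{Re}m\big), \tag{8}$$
where
$$m=e^{i\theta}\int_0^1(1-t)^{-i\eta}(1-e^{2i\theta}t)^{i\eta}\,dt .$$
The case $g=0$ is obtained as a limit. These functions are smooth in $z$, so the left side of (4) has slope $\pi(1+\omega D_j)/f+O(\ln f)$. Solving (4) without its error term thus gives $z_j$ to within $O(f\ell)$, which is accurate enough for use in (5).

At the band center (8) becomes
$$\tan\delta_0=\frac{\sinh\pi g}{\pi g}\,\big[v-v_c(g)\big],\qquad v_c(g)=\int_0^\infty\frac{\sin 2gx}{\cosh^2x}\,dx . \tag{9}$$

**Corollary 1.** *For the potential (2), let $\rho_0=\sin\delta_0$. For fixed $j$ and $f\to0$,*
$$\frac{m_e+m_h}{M_j}=\frac2\pi\,\frac{(-1)^j\rho_0\cos(2W/\alpha)}{\sqrt{1-\rho_0^2\sin^2(2W/\alpha)}}+O(f\ln^2f), \tag{10}$$
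$$\begin{aligned}\frac{E_j-W}{\alpha}=j-\frac1\pi\Big[&2g\ln\frac{4W}{\alpha}+2\arg\Gamma(1-ig)+\delta_0\\&+(-1)^j\arcsin\Big(\rho_0\sin\frac{2W}{\alpha}\Big)\Big]+O(f\ln^2f).\end{aligned} \tag{11}$$

If $\rho_0\ne0$, the limiting inverse mass has period $\pi/W$ in $1/\alpha$ for every $V$. For $t_e=t_h=t$ this is the period $\pi V_o/4t$ in $V_o/\alpha$, which proves the numerical observation of [3]. Equations (9)–(11) also give the following.

1. The amplitude is $2|\rho_0|/\pi$. The waveform passes from a cosine at weak reflection to a square wave at strong reflection. Each level has negative mass for half of each period, and neighboring levels have opposite signs.
2. The contact and Coulomb attractions compete. On the curve $v=v_c(g)$ the leading oscillation vanishes, and its sign reverses across the curve. At weak coupling the curve is $V_o-H_F=2V\ln2$.
3. For $V\neq0$ the ratio $(E_j-W)/\alpha$ is not asymptotically periodic. It drifts as $-(2V/\pi W)\ln(1/\alpha)$. The drift does not reach the mass because $\Omega(z)$ is stationary at $z=0$.

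For $V=H_F=0$ and $\nu=z/f=O(1)$, Eq. (4) reduces to $\sin\pi\nu=-v[\cos\pi\nu+\sin(2W/\alpha)]$. This is the asymptotic equation in the Appendix of [3], except for the sign of $V_o$, which is written there with the repulsive sign.

### C. Negative masses

**Corollary 2.** *Let $I\subset(-1,1)$ be a compact interval on which $\rho\neq0$ almost everywhere. As $f\to0$, the fraction of levels with $fj\in I$ that have negative mass tends to the average over $I$ of*
$$\Pi(z)=\frac12-\frac2{\pi^2}\,|\delta(z)|\arcsin z . \tag{12}$$

Negative masses are thus the majority in the lower half of the band and the minority in the upper half. The next result shows that their existence does not require a weak field.

**Theorem 2.** *For every $f>0$, with absolutely convergent sums,*
$$\sum_j\mu_j=0,\qquad \sum_j\frac1{M_j}=\frac1{M_F}. \tag{13}$$
*If $g\ne0$, or if $g=0$ and $\sum_nU_n\neq0$, the $\mu_j$ take both signs. In that case, if $1/M_F\le0$, and in particular without Heller–Marcus hopping, some level has negative mass.*

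### D. Other band dispersions

Let $\varepsilon_e,\varepsilon_h$ be smooth, even, $2\pi$-periodic bands with zero mean, in any fixed energy unit. Assume that $\varepsilon=\varepsilon_e+\varepsilon_h$ has $\varepsilon'>0$ on $(0,\pi)$. Consider the contact model
$$h_k=\varepsilon_k(p)+fn-v|0\rangle\langle0|,\qquad \varepsilon_k(p)=\varepsilon_e(p+k/2)+\varepsilon_h(p-k/2).$$
For $z=\varepsilon(\theta)$ with $0<\theta<\pi$, let $s_{e,h}=\varepsilon_{e,h}'(\theta)$ and $s=s_e+s_h$. In this subsection redefine
$$\Omega=\frac1{2f}\int_{-\pi}^{\pi}|\varepsilon-z|\,dp,\qquad \omega=\frac{2\theta}\pi-1,\qquad X=\frac{\pi z}f+\delta,$$
$$\tan\delta=\frac{v}{s(1-v\mathcal P)},\qquad \mathcal P(z)=\mathrm{p.v.}\int_{-\pi}^\pi\frac{dp}{2\pi(\varepsilon-z)},$$
again with $|\delta|<\pi/2$ and $\rho=\sin\delta$.

**Theorem 3.** *Let $I$ be a compact interval in the open band on which $v\mathcal P\neq1$. For small $f$, the eigenvalues of $h_0$ in $I$ are simple and satisfy $\sin X=-\rho\sin\Omega+O(f)$. Their inverse masses $1/M=\partial_k^2z|_{k=0}$ are*
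$$\frac1M=\frac2\pi\,\frac{s_es_h}{s_e+s_h}\,\frac{D}{1+\omega D}+O(f),\qquad D=\frac{\rho\cos\Omega}{\cos X}. \tag{14}$$

The oscillating mass is therefore not special to the cosine band. Its phase is set by the area between the band and the energy $z$.

## IV. Conclusions

In a weak field the interaction enters the exciton mass through the zero-field scattering data alone. This explains the period found in [3], and determines the amplitude, sign and waveform at arbitrary Coulomb coupling. The radius follows from the energy and the mass, and the sum rule (13) accounts for negative masses at all fields.

Theorems 1 and 3 do not cover the band edges or the levels outside the band, where the narrow avoided crossings of [3] occur. We have treated the Coulomb tail and a general dispersion separately, and only in one dimension. The combined problem and higher dimensions are not settled here.

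## Appendix

Put $x_n=\cos\theta+fn$ and $c_n=x_n+U_n$. The eigenvalue equation is
$$\psi_{n+1}+\psi_{n-1}=2c_n\psi_n. \tag{A1}$$
In parts 1–3, estimates are uniform for $z$ in a compact subset of $(-1,1)$ and for $U$ replaced by $\lambda U$, $0\le\lambda\le1$.

Let $N=\lfloor\epsilon/f\rfloor$, where the fixed $\epsilon>0$ is so small that $x_N$ stays below $1$ by a fixed margin. Put $q=\arccos x_N$ and, for $0\le p<\theta$,
$$L(p)=\int_0^p\frac{dp'}{\cos p'-\cos\theta}=\frac1{\sin\theta}\ln\frac{\sin\frac12(\theta+p)}{\sin\frac12(\theta-p)} .$$
Also let $\mathcal A(p)=\sin p-p\cos p$. We study the solution that decays at $+\infty$, first for $n\le N$ and then for $n>N$.

### 1. The inner region

We use the standard discrete Liouville–Green method [11] in the following form.

**Lemma 1.** *Let $y_n$ be a bounded complex sequence with $\operatorname{Im}(\bar y_ny_{n+1})\ge\frac12$ and $y_{n+1}+y_{n-1}=2c_ny_n+r_n$, where $\sum|r_n|$ is sufficiently small. For a real solution of (A1), define $Z_n\in\mathbb C$ by $(\psi_n,\psi_{n+1})=\operatorname{Re}[Z_n(y_n,y_{n+1})]$. Then all $|Z_n|$ are comparable, and for $n>n'$*
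$$|Z_n-Z_{n'}|\le C|Z_{n'}|\sum_{n'<i\le n}|r_i| .$$

*Proof.* Equation (A1) gives
$$\operatorname{Re}[(Z_n-Z_{n-1})(y_n,y_{n+1})]=\big(0,-\operatorname{Re}(Z_{n-1}r_n)\big).$$
The real-linear map on the left has a bounded inverse. Hence $|Z_n-Z_{n-1}|\le C|r_n||Z_{n-1}|$, and iteration proves the claim. ∎

Fix a large $n_0$. For $n_0\le n\le N+1$ define
$$p_n=\arccos(x_n-g/n),\qquad u_n=\frac{e^{i\Phi_n}}{\sqrt{\sin p_n}},\qquad \Phi_{n+1}-\Phi_n=\frac{p_n+p_{n+1}}2 .$$
A superscript $0$ denotes $f=0$, where $n$ is unrestricted above. Since $p^0_n=\theta+\eta/n+O(n^{-2})$, we can choose $\Phi_{n_0}$, independent of $f$, so that $\Phi^0_n=\chi_n+O(1/n)$.

Let $\gamma_n^\pm=u_{n\pm1}/u_n$. Taylor expansion gives
$$\gamma_n^\pm=e^{\pm ip_n}-\frac{p_{n\pm1}-p_n}{2\sin p_n}+O(|p_{n\pm1}-p_n|^2).$$
The defect $B_n=\gamma_n^++\gamma_n^--2\cos p_n$ is a smooth function of $\cos p_n$ and of
$$d_\pm=\pm(\cos p_{n\pm1}-\cos p_n)=f+O(n^{-2}).$$
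It vanishes at $d_\pm=0$. Its linear part is a multiple of $d_+-d_-$, which is $O(n^{-3})$ and independent of $f$. Since $\partial_f\cos p_n=n$ and $\partial_fd_\pm=1$, we obtain
$$B^0_n=O(n^{-3}),\qquad B_n-B_n^0=O(f^2+fn^{-2}),\qquad \gamma_n^\pm-\gamma_n^{\pm,0}=O(fn). \tag{A2}$$

Apply Lemma 1 at $f=0$ with $y=u^0$ and $r_n=O(n^{-3})$. The limit $Z_\infty$ exists and identifies the real solutions with $\mathbb C$. There is therefore a zero-field solution
$$w_n=u_n^0(1+e_n),\qquad e_n=O(n^{-2}),\qquad \operatorname{Im}(\bar w_nw_{n+1})=1 .$$
It is continuous in $(z,\lambda)$ by uniform convergence. We extend it to smaller $n$ by the recurrence. The even and odd solutions are $\operatorname{Re}(e^{i\delta_e}w)$ and $\operatorname{Im}(e^{i\delta_o}w)$.

For $f>0$ take $y_n=u_n(1+e_n)$. Its residual satisfies
$$\frac{r_n}{u_n}=\Big[B_n-2\Big(U_n+\frac gn\Big)\Big](1+e_n)+\sum_\pm\gamma_n^\pm(e_{n\pm1}-e_n).$$
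The right side vanishes at $f=0$, so (A2) gives $r_n=O(f/n)$ and $\sum_{n\le N}|r_n|=O(\ell)$. Normalize a real solution so that $Z=Z_N$ has modulus one. Lemma 1 gives
$$\psi_n=\operatorname{Re}(Zy_n)+O(\ell)\quad(n_0\le n\le N+1),$$
$$\psi_n=\operatorname{Re}(Zw_n)+O(\ell)\quad(0\le n\le n_0). \tag{A3}$$
The second statement uses that, at bounded $n$, both $y_n$ and the recurrence differ from their zero-field versions by $O(f)$.

We need two consequences. First,
$$2\psi_n^2=\frac1{\sin p_n}+\operatorname{Re}(Z^2u_n^2)+O(\ell+n^{-2}),\qquad u_n^2=\frac{u_{n+1}^2-u_n^2}{e^{2ip_n}-1}+O(f+n^{-2}).$$
After multiplication by a smooth $F(x_n)$, summation by parts bounds the sum of the oscillating term by $O(1)$. Since $p_n=\arccos x_n+O(1/n)$,
$$2f\sum_{n=1}^NF(x_n)\psi_n^2=\int_q^\theta F(\cos p)\,dp+O(\ell). \tag{A4}$$

Second, we compute $\Phi_N$. Expanding in $g/n$ gives
$$p_n-p_n^0=(\arccos x_n-\theta)+\frac gn\Big(\frac1{\sqrt{1-x_n^2}}-\frac1{\sin\theta}\Big)+O(f/n).$$
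The first term is a smooth function of $fn$ that vanishes at $n=0$. The second is $f$ times a smooth function of $fn$. Their trapezoidal sums from $n_0$ to $N$ therefore equal their integrals over $[0,N]$, up to $O(f)$. These integrals are
$$\frac{\mathcal A(\theta)-\mathcal A(q)}f-\theta N\qquad\text{and}\qquad\eta\ln\frac{2\sin^2\theta}{fN}-gL(q).$$
For the second we used $\sin\theta\,L(p)=\ln[2\sin^2\theta/(\cos p-\cos\theta)]+o(1)$ as $p\uparrow\theta$. Adding $\Phi_N^0$ yields
$$\Phi_N=\frac{\mathcal A(\theta)-\mathcal A(q)}f+\eta\ln\frac{2\sin^2\theta}f-gL(q)+O(\ell). \tag{A5}$$

### 2. The outer region

Choose $n_1$ so that $c_n\ge3/2$ for all $n\ge n_1$. There the equation $\psi_n=(\psi_{n+1}+\psi_{n-1})/2c_n$, with $\psi_{n_1-1}$ given, is a contraction in $\ell^2$. A decaying solution therefore exists, is unique up to scale, and depends smoothly on the coupling. In this region $|\psi_n|$ is convex and tends to zero, so it decreases, and (A1) gives $|\psi_n|\le\frac12|\psi_{n-1}|$.

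For this solution define $A>0$ and $\beta$ by
$$(\psi_N,\psi_{N+1})=\frac{A}{\sqrt{\sin q}}\big(\cos\beta,\cos(\beta+q)\big).$$
We cross the turning point by means of Turán determinants, a classical tool for three-term recurrences [12].

**Lemma 2.** *If $F$ is smooth on $[x_N,\infty)$ and $F,F',F''$ are polynomially bounded, then*
$$2f\sum_{n>N}F(x_n)\psi_n^2=A^2\Big[\int_0^qF(\cos p)\,dp+O(f)\Big]. \tag{A6}$$

*Proof.* Put $b_n=\psi_n\psi_{n+1}$ and $Q_n=\psi_n^2+\psi_{n+1}^2-2c_nb_n$. Equation (A1) gives the exact identities
$$Q_{n+1}-Q_n=-2(c_{n+1}-c_n)b_n,\qquad b_n+b_{n-1}=2c_n\psi_n^2. \tag{A7}$$
For $n\ge N$ we have $c_n=x_n+O(f)$ and $c_{n+1}-c_n=f+O(f^2)$. Also $Q_N=A^2(\sin q+O(f))$. Let $T=\sum_{n\ge N}\psi_n^2$. By the geometric decay above, $\sum_{n\ge N}(1+|x_n|)^r\psi_n^2\le C_rT$ for each $r$.

Define
$$G(x)=\frac1{\sqrt{1+x}}\int_0^1\frac{F(1+(x-1)\tau)}{\sqrt{\tau\,(2+(x-1)\tau)}}\,d\tau .$$
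This function is smooth across $x=1$, and $G,G',G''$ are polynomially bounded. It satisfies
$$xG-(1-x^2)G'=F,\qquad G(\cos q)\sin q=\int_0^qF(\cos p)\,dp .$$
Sum $G(x_n)Q_n-G(x_{n+1})Q_{n+1}$ over $n\ge N$ and use the first identity in (A7):
$$G(x_N)Q_N=f\sum_{n\ge N}\big[-G'(\psi_n^2+\psi_{n+1}^2)+2(x_nG'+G)b_n\big]+O(f^2T).$$
Here $G$ and $G'$ are evaluated at $x_n$. Shift the index in the term with $\psi_{n+1}^2$ and in half of the term with $b_n$. The second identity in (A7) then gives
$$G(x_N)Q_N=2f\sum_{n>N}\big[x_nG-(1-x_n^2)G'\big]\psi_n^2+O(fA^2+f^2T).$$
The choice $F=1$ shows that $T=O(A^2/f)$. Substituting this bound proves (A6). ∎

To find $\beta$, replace $U$ by $\tau U$ with $0\le\tau\le1$. The quantity $\psi_n\partial_\tau\psi_{n+1}-\psi_{n+1}\partial_\tau\psi_n$ increases by $2U_n\psi_n^2$ from $n-1$ to $n$. It vanishes at infinity and equals $-A^2\partial_\tau\beta$ at $n=N$. Lemma 2 with $F=1/(x-\cos\theta)$ therefore gives
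$$\partial_\tau\beta=\frac2{A^2}\sum_{n>N}U_n\psi_n^2=-gL(q)+O(f).$$

At $\tau=0$ the decaying solution is $J_{x_n/f}(1/f)$. The saddle points of Schläfli's integral give Debye's formula [13],
$$J_{(\cos p)/f}(1/f)=\sqrt{\frac{2f}{\pi\sin p}}\,\Big[\cos\Big(\frac{\mathcal A(p)}f-\frac\pi4\Big)+O(f)\Big],$$
uniformly for $p$ in compact subsets of $(0,\pi)$. Use it at $n=N$ and $N+1$, and integrate over $\tau$. At $\tau=1$ we get
$$\beta=\frac\pi4-\frac{\mathcal A(q)}f-gL(q)+O(f)\pmod\pi .$$

The normalization of part 1 gives $A=1+O(f)$ and $\beta=\arg Z+\Phi_N+O(f)$. On comparison with (A5), all dependence on $q$ cancels. Combining (A3), (A4) and (A6), and choosing the overall sign, we have a decaying solution with
$$\psi_n=\operatorname{Re}(e^{-i\varphi_+}w_n)+O(\ell)\quad(n=0,1),\qquad \varphi_+=\frac{\mathcal A(\theta)}f+\eta\ln\frac{2\sin^2\theta}f-\frac\pi4, \tag{A8}$$
$$2f\sum_{n\ge1}F(x_n)\psi_n^2=\int_0^\theta F(\cos p)\,dp+O(\ell)\qquad(F=1,x,x^2). \tag{A9}$$
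It also satisfies $\sum_{n\ge1}|U_n|\psi_n^2=O(\ln(1/f))$.

### 3. Proof of Theorem 1

The substitution $\psi_n\mapsto(-1)^n\psi_{-n}$ maps the left half-line problem to the right one, with
$$(\theta,U,w_n)\mapsto(\pi-\theta,\,-U,\,(-1)^n\bar w_n).$$
Hence an eigenfunction can be scaled so that, for $n=0,1$,
$$\psi_{\pm n}=A_\pm\operatorname{Re}(e^{-i\varphi_\pm}w_n)+O(\ell),\qquad A_+^2+A_-^2=1,$$
with real $A_\pm$ and
$$\varphi_-=-\frac{\mathcal A(\pi-\theta)}f+\eta\ln\frac{2\sin^2\theta}f+\frac\pi4 .$$
Direct substitution gives $\varphi_++\varphi_-+\delta_e+\delta_o=X$ and $\varphi_+-\varphi_-=\Omega-\pi/2$.

The odd solution vanishes at $0$, so $w_0$ is a real multiple of $e^{-i\delta_o}$. The even solution satisfies $\psi_1=c_0\psi_0$, so $w_1-c_0w_0$ is a real multiple of $ie^{-i\delta_e}$. The Wronskian of $w$ shows that the product of these two real factors and $\cos\delta$ equals one. Each of the three is therefore bounded away from zero.

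In the rest of this paragraph, equalities hold up to $O(\ell)$. The two expressions for $\psi_0$ must agree, and (A1) must hold at $n=0$. With $P_\pm=A_\pm e^{i\varphi_\pm+i(\delta_e+\delta_o)/2}$, these conditions say that
$$P_++P_-=\xi_1e^{-i\delta/2},\qquad P_+-P_-=i\xi_2e^{i\delta/2}$$
for real $\xi_1,\xi_2$. Taking moduli gives $\xi_1^2+\xi_2^2=2$ and $\xi_1^2-\xi_2^2=4A_+A_-\sin\Omega$. Subtracting the squares of the two equations gives
$$2A_+A_-\cos X=\cos\delta,\qquad \sin X=-\rho\sin\Omega. \tag{A10}$$
The first relation keeps $A_+A_-$ and $\cos X$ away from zero, which justifies the division used in the second. Multiplying the first equation for $P_\pm$ by the conjugate of the second gives
$$A_+^2-A_-^2+2iA_+A_-\cos\Omega=-\xi_1\xi_2(\sin\delta+i\cos\delta).$$
Consequently
$$A_+^2-A_-^2=\frac{\rho\cos\Omega}{\cos X}. \tag{A11}$$

To identify the label, follow $z_j$ along $\lambda U$. At $\lambda=0$ we have $X(z_j)=\pi j$. While $z_j$ remains in $[-\kappa',\kappa']$, with $\kappa<\kappa'<1$, $\cos X$ cannot vanish, so $|X-\pi j|<\pi/2$. This implies $z_j=fj+O(\ell)$, and so $z_j$ never reaches $\pm\kappa'$. Now (A10) gives (4), and (A11) gives $A_+^2-A_-^2=D_j+O(\ell)$.

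Apply (A9) on both half-lines, noting that the reflection reverses the sign of $x_n$. Up to $O(\ell)$,
$$2f\sum\psi_n^2=\frac\pi2(1+\omega D_j),\qquad 2f\sum x_n\psi_n^2=D_j\sin\theta,$$
$$2f\sum x_n^2\psi_n^2=\frac\pi4(1+\omega D_j)-\frac z2D_j\sin\theta .$$
The first relation shows that the normalized eigenfunction has $\psi_j(0)^2=O(f)$. By (A7),
$$\mu_j=\langle c_n\rangle=\langle x_n\rangle+O(\ell),$$
which proves (5). Finally $\langle x_n^2\rangle=\frac12-\frac12z\mu_j+O(\ell)$ and $fn=x_n+z$, which proves (6). ∎

### 4. Coulomb phases and Corollary 1

We use Laplace's integral method for the zero-field recurrence (compare [4,7]). Let
$$K=(1-\zeta e^{-i\theta})^{-i\eta}(1-\zeta e^{i\theta})^{i\eta},\qquad (\zeta^2-2\zeta\cos\theta+1)\frac{dK}{d\zeta}=2gK .$$
Define $\hat w_0=1$ and $\hat w_n=n\int_0^{e^{i\theta}}\zeta^{n-1}K\,d\zeta$ for $n\ge1$. When $\operatorname{Im}\eta>0$, integration by parts gives $\hat w_n=-\int\zeta^n\,dK$ for all $n\ge0$. The equation for $K$ then gives
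$$\hat w_{n+1}+\hat w_{n-1}=2(\cos\theta-g/n)\hat w_n\qquad(n\ge1).$$
This extends to real $\eta$ by continuity.

For large $n$ the upper endpoint dominates. The beta integral yields $\hat w=Cw$, where
$$C=\sqrt{\sin\theta}\;\Gamma(1-i\eta)\,(2\sin\theta)^{i\eta}e^{\eta(\pi/2-\theta)} .$$
Thus $w_0=1/C$, which proves (7). Also $w_1/w_0=m$, and the Wronskian gives
$$\operatorname{Im}m=|C|^2=\frac{\pi g\,e^{\eta(\pi-2\theta)}}{\sinh\pi\eta}.$$
By part 3, $m-c_0$ is a real multiple of $ie^{-i\delta}$. Since $c_0=\cos\theta-v$, this is (8). At $\theta=\pi/2$ the substitution $t=\tanh x$ gives $\operatorname{Re}m=-v_c(g)$, and hence (9).

For fixed $j$ we have $z_j=O(\ell)$, and so $\Omega(z_j)=2/f+O(\ell^2/f)$. Substitution in (4) and (5) proves (10) and (11). ∎

### 5. Proof of Corollary 2

The argument is modeled on the torus-flow description of quantum-graph spectra [14]. Fix $z_*\in I$ with $\omega=\omega(z_*)$ irrational and $\rho=\rho(z_*)\ne0$. Take a block of $K$ consecutive labels starting at $\lfloor z_*/f\rfloor$, with $K$ fixed.

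These levels lie within $O(\ell)$ of $z_*$, and $\Omega'(z)=\pi\omega(z)/f$. Hence $\Omega(z_j)-\omega X(z_j)$ is constant over the block up to $o(1)$. With $\Omega_j=\Omega(z_j)$ and $\sigma=(-1)^j$, Eq. (4) becomes
$$\Omega_j+\sigma\omega\arcsin(\rho\sin\Omega_j)=\text{const}+\pi\omega j+o(1).$$

For each $\sigma$, the left side defines a diffeomorphism of the circle with derivative $1+\omega D>0$. For each parity of $j$, the right side is an irrational rotation, which equidistributes uniformly in its starting point. Thus, as $f\to0$ and then $K\to\infty$, the $\Omega_j$ of each parity have density $(1+\omega D)/2\pi$.

By (5), the mass is negative on the half circle $D<0$, apart from vanishing neighborhoods of its endpoints. On that half circle $\int D\,d\Omega=-2|\delta|$. Its weight is therefore $\frac12-\omega|\delta|/\pi=\Pi(z_*)$.

Averaging the count over blocks changes the overall fraction by only $O(Kf)$. The block limit holds for almost every $z_*$, so bounded convergence completes the proof. ∎

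### 6. Proof of Theorem 2

Sum the first identity in (A7) over all $n$. With $\Delta U_n=U_{n+1}-U_n$, this gives
$$\mu_j=-\frac1f\sum_n\Delta U_n\,\psi_j(n)\psi_j(n+1). \tag{A12}$$
Completeness gives
$$\sum_j|\psi_j(n)\psi_j(n+1)|\le1,\qquad \sum_j\psi_j(n)\psi_j(n+1)=0,\qquad \sum_j\psi_j(0)^2=1 .$$
Since $\sum|\Delta U_n|<\infty$, we may interchange the sums, and (13) follows.

It remains to show that the $\mu_j$ are not all zero. By (A12),
$$\sum_j\mu_j\cos tz_j=-\frac1f\sum_n\Delta U_n\operatorname{Re}\langle n|e^{ith}|n+1\rangle .$$
Expand $e^{ith}$ in its Dyson series in the bounded hopping term. Only odd orders contribute to this matrix element. As $t\to0$, uniformly in $n$,
$$\operatorname{Re}\langle n|e^{ith}|n+1\rangle=\frac t2\sin\!\big[tf(n+\tfrac12)+t\bar U_n\big]+O(t^3),$$
where $\bar U_n=(U_n+U_{n+1})/2$. The term linear in $\bar U_n$ cancels under $n\mapsto-1-n$. Summation by parts then gives
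$$\sum_j\mu_j\cos tz_j=\frac tf\sin\frac{tf}2\,\sum_nU_n\cos(tfn)+O(t^3).$$
The last sum is $2g\ln t+O(1)$ if $g\neq0$, and it tends to $\sum U_n$ if $g=0$. Under the hypotheses, the right side is nonzero for small $t>0$. Some $\mu_j$ is therefore nonzero, and (13) forces both signs. The last assertion follows from (3). ∎

### 7. Proof of Theorem 3

For $v=0$ the eigenvalues are $fj$. The eigenfunctions in momentum space are proportional to $\exp(-ijp+\frac if\int_0^p\varepsilon_k)$. Put $\nu=z/f$ and use
$$\sum_j\frac{e^{-ij\zeta}}{j-\nu}=-\frac{\pi e^{i\nu(\pi-\zeta)}}{\sin\pi\nu}\qquad(0<\zeta<2\pi).$$
The free Green's function at the origin is then $-\mathcal I/\sin\pi\nu$, where
$$\mathcal I=\frac{e^{i\pi\nu}}{4\pi f}\int_0^{2\pi}\!d\zeta\int_{-\pi}^{\pi}\!dp\,\exp\Big[\frac if\int_p^{p+\zeta}(\varepsilon_k-z)\Big].$$
By the rank-one determinant formula [15], the eigenvalues of $h_k$, with multiplicity, are the zeros of $\mathcal F=\sin\pi\nu+v\mathcal I$.

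The map $(p,\zeta)\mapsto(p+\zeta,2\pi-\zeta)$ conjugates the integrand, including the factor $e^{i\pi\nu}$. Use a partition of unity in $\zeta$ to separate the two edges from the interior.

*Edges.* Near $\zeta=0$, put $\zeta=f\tau$. The phase is $\tau y$, where $y$ is the mean of $\varepsilon_k-z$ over $[p,p+\zeta]$. Away from the points $\varepsilon_k(p)=z$, integrate by parts in $\zeta$. Near those points, use $y$ in place of $p$. The $y$ integral is then the Fourier transform of a smooth compactly supported function, and it decreases rapidly in $\tau$.

The two edges together contribute $\operatorname{Re}(a_1e^{i\pi\nu})$, where $a_1$ has bounded derivatives in $(z,k)$. At $k=0$,
$$a_1=\frac i{2\pi}\int\frac{dp}{\varepsilon-z+i0}+O(f)=\frac1s+i\mathcal P+O(f).$$

*Interior.* There are two stationary points, exchanged by the conjugation. At $k=0$ one is $(p,p+\zeta)=(-\theta,\theta)$. Its total phase is $-\Omega$, and the Hessian of $\int_p^{p+\zeta}(\varepsilon-z)$ in these two variables is $\operatorname{diag}(s,s)$. Stationary phase with parameters [16] gives the contribution $\operatorname{Re}(a_2e^{i\Omega})$. Here $\Omega$ is defined with $\varepsilon_k$, the amplitude $a_2$ has bounded derivatives, and $a_2=-i/s+O(f)$ at $k=0$.

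At $k=0$ we conclude that
$$\mathcal F=\frac{1-v\mathcal P}{\cos\delta}\,(\sin X+\rho\sin\Omega)+O(f).$$
This proves the quantization condition and keeps $\cos X$ away from zero at an eigenvalue.

Since $\varepsilon_k$ has zero mean, $f\Omega=\int(z-\varepsilon_k)_+\,dp-\pi z$. At $k=0$ this gives $f\,\partial_z\Omega=\pi\omega$, $\partial_k\Omega=0$, and
$$f\,\partial_k^2\Omega=-\frac s2+\frac{(s_e-s_h)^2}{2s}=-\frac{2s_es_h}s .$$
Therefore, after division by the nonzero factor $(1-v\mathcal P)/\cos\delta$,
$$f\,\partial_z\mathcal F\to\pi(\cos X+\omega\rho\cos\Omega)+O(f),\qquad f\,\partial_k^2\mathcal F\to-\frac{2s_es_h}s\,\rho\cos\Omega+O(f).$$
At an eigenvalue $|D|\le|\rho|+O(f)$, so the first expression is bounded away from zero and the eigenvalue is simple. Finally, $\mathcal F$ is even in $k$ because $\varepsilon_{-k}(p)=\varepsilon_k(-p)$. Hence $\partial_k^2z=-\partial_k^2\mathcal F/\partial_z\mathcal F$, which is (14). ∎
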